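\documentclass[aps,prl,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\def\LMR{\texttt{TEOB-LMR}}

\begin{document}

\title{An uncalibrated effective-one-body waveform model\\
with the exact self-force binding energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Waveforms of large-mass-ratio binaries need the correct phase at first
post-adiabatic (1PA) order in the symmetric mass ratio $\nu$. We improve the
uncalibrated effective-one-body model of Albertini and Witzany for nonspinning,
quasicircular binaries in two ways. First, we build a radial potential whose
$O(\nu)$ part is exact, instead of accurate to $0.5\%$, and prove that it has no
poles and a single last stable orbit, light ring and horizon at every mass ratio.
Second, we derive the $O(\nu^2)$ Schott energy to all post-Newtonian (PN) orders:
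it is the sum of the mode fluxes times their group delays. This recovers the known
4PN term and gives the 5PN and 6PN ones. Supplied with the self-force fluxes, and
with no fitted parameter, the model provably follows the 1PA inspiral with
dephasing $O(\nu)$ and unfaithfulness $O(\nu^2)$. All results are analytical; the
model has not been implemented.
\end{abstract}

\maketitle

\paragraph{Introduction.}
LISA and the next ground-based detectors are expected to follow binaries with mass
ratios $q=m_1/m_2\gtrsim10^2$ over thousands of cycles, often through merger. The
phase of these signals has an adiabatic (0PA) term of order $1/\nu$ and a first
post-adiabatic (1PA) term of order one, where $\nu=q/(1+q)^2$. An error in either
does not decrease as the mass ratio grows.

Several models address this regime. The second-order self-force model
1PAT1~\cite{Wardell} stops before the plunge. As originally published, it balances
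the flux against the conservative binding energy of the first law~\cite{LBW}.
Trestini showed that the energy in the balance law contains an additional Schott
term, and computed it at its leading, fourth post-Newtonian (4PN)
order~\cite{Trestini}.

Effective-one-body (EOB) models~\cite{BD} include the plunge. In the usual
Damour-Jaranowski-Sch\"afer (DJS) gauge~\cite{DJS}, however, the first-order
self-force (1SF) part of the main potential diverges at the light
ring~\cite{Akcay}. The potential of Ref.~\cite{NA} is therefore limited to the
inspiral, while Refs.~\cite{Antonelli,Leather} change gauge and fit self-force data.
Albertini and Witzany~\cite{AW} recently obtained a complete DJS-gauge model,
\LMR{}, whose dynamics is uncalibrated. Its potential matches the 1SF one to
$0.5\%$, and it includes the 4PN Schott term. Its unfaithfulness against 1PAT1
falls as $\nu^2$ up to $q\simeq6\times10^3$, stalls near $4\times10^{-7}$, and
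rises beyond $q\simeq2\times10^5$. Their Pad\'e approximants of higher order
developed poles.

Here we make the energetics of that model exact at 1PA order. A different
resummation carries the full 1SF potential in the DJS gauge and stays regular
through the light ring (Theorem~\ref{th:A}). A first law with radiation gives the
Schott energy in the strong field [Eq.~\eqref{eq:ES}], which corrects both \LMR{}
and its benchmark. The 0PA and 1PA errors of the inspiral are then only those of the
self-force inputs (Theorem~\ref{th:phase}). Derivations are in the End Matter.

\paragraph{Quick EOB reminder.}
We set $G=c=M=1$, with $M=m_1+m_2$ and $u=1/r$. Per unit reduced mass, the
Hamiltonian is $\hat H_{\rm EOB}=\nu^{-1}[1+2\nu(\hat H_{\rm eff}-1)]^{1/2}$, with
\begin{equation}
\hat H_{\rm eff}^2=p_{r_*}^2+A(u)\left[1+p_\varphi^2u^2+Q^*\right]
\end{equation}
and $Q^*=O(p_{r_*}^4)$. The equations of motion are
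\begin{align}
\dot r&=\sqrt{A/B}\;\partial_{p_{r_*}}\hat H_{\rm EOB},&
\dot\varphi&=\partial_{p_\varphi}\hat H_{\rm EOB}\equiv\Omega,\nonumber\\
\dot p_{r_*}&=-\sqrt{A/B}\;\partial_r\hat H_{\rm EOB},&
\dot p_\varphi&=\hat{\mathcal F}_\varphi .\label{eq:eom}
\end{align}
Circular orbits depend only on $A=1-2u+\nu a(u)+O(\nu^2)$. In terms of
$x=\Omega^{2/3}$, their binding energy is
$E_{\rm cons}=\nu e_0(x)+\nu^2e_1(x)+O(\nu^3)$, with $e_0=(1-2x)/\sqrt{1-3x}-1$.
When $a$ is the exact 1SF function, $e_1$ is the first-law value~\cite{BBL}. That
function is defined for $u<1/3$ and grows as $a\simeq\frac14(1-3u)^{-1/2}$ at the
endpoint~\cite{Akcay}.

\paragraph{Waveform.}
At large mass ratio the strain multipoles take the form
\begin{equation}
h_{\ell m}=\nu\left[H_{\ell m}(x)+O(\nu)\right]e^{-im\varphi},\label{eq:h}
\end{equation}
where $H_{\ell m}$ is the complex test-mass amplitude. For $m>0$ we write
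$\theta^\infty_{\ell m}=\arg H_{\ell m}$ and
$\mathcal F^\infty_{\ell m}=|\dot h_{\ell m}|^2/8\pi$. The modes of the perturbed
horizon metric likewise have phases $\theta^{\rm H}_{\ell m}$ and fluxes
$\mathcal F^{\rm H}_{\ell m}$.

\paragraph{The model.}
We keep $\bar D=1/(AB)$, $Q^*$ and the merger--ringdown of \LMR{}; the last is
informed by numerical relativity. We replace $A$ by Eq.~\eqref{eq:A} and the
radiation reaction by Eq.~\eqref{eq:RR}. We also multiply each waveform multipole by
$H_{\ell m}/H^{\rm LMR}_{\ell m}$, which makes its test-mass limit exact.

\paragraph{What is missing.}
Reference~\cite{AW} attributes its 1PA residual to the unknown 5PN $O(\nu)$ flux.
There is also a conservative error. The $O(\nu)$ part of the \LMR{} potential is
exactly the 6.5PN Taylor series of $a$ (End Matter). For that series, the
coefficient in the frequency of the last stable orbit (LSO),
$\Omega_{\rm LSO}=6^{-3/2}(1+c_\Omega\nu)$, is $c_\Omega=1.229897$~\cite{Bini}. The
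true value is $1.251015$~\cite{Akcay}.

Let $Q_\omega=2\Omega^2/\dot\Omega$ be the quadrupolar phase accumulated per
$e$-fold of frequency. At fixed radiation reaction, the error in $c_\Omega$ implies
\begin{equation}
\delta Q_\omega\to-0.32\quad\text{as }x\to1/6 ,\label{eq:dQ}
\end{equation}
at 1PA order, hence independently of $\nu$. A further error, from the Schott energy
beyond 4PN, is computed below.

\paragraph{The radial potentials.}
On Schwarzschild circular orbits, the ratio of energy to angular momentum is
$w-2w^3$, with $w=\sqrt u$. This function is strictly concave, its maximum is the
LSO, and its positive zero is the horizon. We resum its second derivative, so that
concavity is never lost.

For a general potential the ratio is $\beta=w\chi(u)$, and we write
$d^2\beta/dw^2=-12w\Phi$. Explicitly,
\begin{equation}
\chi=A\sqrt{-2/A'},\qquad \Phi[A]=-\tfrac12\chi'-\tfrac13u\chi''.\label{eq:map}
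\end{equation}
Expanding in $\nu$ gives $\Phi=1+\nu s_1+O(\nu^2)$, where
\begin{equation}
s_1=-\frac{a'}{4}-(1-2u)\left(\frac{a''}{8}+\frac{u\,a'''}{12}\right).\label{eq:s1}
\end{equation}
To retain the known comparable-mass information, take the series $A_{\rm 6PN}$ of
Ref.~\cite{AW} and expand $\Phi[A_{\rm 6PN}]$ through $u^5$. Call
$\nu^2s_2(u;\nu)$ the part that is nonlinear in $\nu$. It starts as
$s_2=-(\frac{81}4+\frac{15}2b_5)u^3$, with
$b_5=\frac{41\pi^2}{32}-\frac{221}6$ the coefficient of $\nu^2u^5$ in $A$. With
$s=s_1+\nu s_2$, we define
\begin{equation}
\Phi=\begin{cases}
1+\dfrac{\nu s}{(1+\nu^3s^6)^{1/6}}, & u<1/3,\\[2ex]
1-\sqrt\nu, & u\ge1/3,
\end{cases}\label{eq:Phi}
\end{equation}
and invert Eq.~\eqref{eq:map}:
\begin{align}
\chi(u)&=1-6\int_0^u\left(1-\sqrt{v/u}\right)\Phi(v)\,dv,\nonumber\\
A(u;\nu)&=\left[1+2\int_0^u\frac{dv}{\chi(v)^2}\right]^{-1}.\label{eq:A}
\end{align}

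\begin{theorem}\label{th:A}
Let $a$ be smooth on $(0,1/3)$, with the known expansion through 6PN. No condition
is imposed at $u=1/3$. For every $0<\nu\le1/4$:

(i) $A$ decreases strictly from $1$ to a simple zero $u_{\rm H}$, and $A''$ is
locally Lipschitz on $(0,u_{\rm H})$.

(ii) There is exactly one LSO and one light ring, with
$u_{\rm LSO}<u_{\rm LR}<u_{\rm H}$. Both $6u_{\rm LSO}$ and $2u_{\rm H}$ lie between
$(1+\sqrt\nu)^{-1}$ and $(1-\sqrt\nu)^{-1}$.

(iii) $A$ agrees with $A_{\rm 6PN}$ through $u^7$, at all orders in $\nu$.

Moreover, as $\nu\to0$:

(iv) $A=1-2u+\nu a(u)+O(\nu^2)$, with all derivatives, on compact subsets of
$(0,1/3)$, and $A\to1-2u$ uniformly on $[0,u_1]$ for every $u_1<1/2$.
\end{theorem}

The divergence of $a$ thus does not force a change of gauge. It only means that the
expansion of a regular potential in $\nu$ is not uniform near $u=1/3$. The
inverse-square-root growth sends $s\to-\infty$ there, so the two branches of
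Eq.~\eqref{eq:Phi} join continuously. The form of the saturation is a convention,
and for $u<1/3$ it first matters at $O(\nu^4)$. The theorem applies equally to the
exact $a$ and to its analytical series, known beyond 20PN~\cite{KOW,JMSW}. Raising
the PN order can no longer create a pole.

\paragraph{Radiation reaction.}
The balance law governs the Bondi mass, whose binding part is
$E_{\rm cons}+E_{\rm S}$. At order $\nu^2$, and with no PN expansion, we find
\begin{equation}
E_{\rm S}=\sum_{c=\infty,{\rm H}}\;\sum_{\ell,\,m>0}\tau^c_{\ell m}\mathcal F^c_{\ell m},
\qquad \tau^c_{\ell m}=\frac1m\frac{d\theta^c_{\ell m}}{d\Omega}.\label{eq:ES}
\end{equation}
The angular momentum is corrected by $J_{\rm S}=E_{\rm S}/\Omega$. Since
$\tau_{\ell m}$ is a group delay, $E_{\rm S}$ can be read as energy in transit, as
in the time-delay relation of scattering theory~\cite{Smith}. Only test-mass
amplitudes are needed to evaluate it.

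The derivation adds the Wald-Zoupas boundary term~\cite{WZ} to the first law. A link
between that term and the Schott energy is announced in Ref.~\cite{Trestini} as
forthcoming work, along with possible extensions beyond 4PN. We have not seen that
work, and it may overlap with Eq.~\eqref{eq:ES}.

At leading PN order only the $(2,2)$ mode contributes, with
\begin{equation}
\tau_{22}=2\ln(4\Omega b_0)+2\gamma_E+\tfrac16 .\label{eq:tau22}
\end{equation}
Here $b_0$ sets the origin of retarded time; the usual tortoise coordinate has
$b_0=2/\sqrt e$. Equation~\eqref{eq:ES} becomes
\begin{equation}
E_{\rm S}=\nu^2x^5\left[\tfrac{16}{15}
+\tfrac{64}5\left(\gamma_E+\ln4b_0\right)+\tfrac{96}5\ln x\right].
\end{equation}
This is exactly the result of Ref.~\cite{Trestini}, as quoted in Ref.~\cite{AW},
including the rational constant. It was obtained there by an independent method,
from the hereditary 4PN equations of motion.

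The dependence on $b_0$ drops out if we use the parameter $x_{22}$ built from the
$(2,2)$ half-frequency, $\Omega-\tau_{22}\dot\Omega$. The binding energy is then
$E_{\rm cons}(x_{22})+\Delta E$, with
\begin{align}
\Delta E&=\sum_{c,\ell,m>0}\left(\tau^c_{\ell m}-\tau^\infty_{22}\right)\mathcal F^c_{\ell m}
\nonumber\\
&=\tfrac{32}5\nu^2x^6\left[c_5+c_6x+O(x^{3/2})\right],\label{eq:DE}\\
c_5&=-\tfrac{153}{80}-\tfrac{155}{56}\ln2+\tfrac{1215}{448}\ln3\simeq-0.852,\nonumber\\
c_6&=\tfrac{362}{35}+\tfrac{119207}{4536}\ln2-\tfrac{1215}{56}\ln3\simeq4.72 .\nonumber
\end{align}
The rule of evaluating the conservative energy at the waveform frequency was
postulated in Ref.~\cite{Blanchet} and proved at 4PN in Ref.~\cite{Trestini}.
Equation~\eqref{eq:DE} shows that it fails at 5PN. The omitted term adds
$-8c_5x^{5/2}$ to $Q_\omega$, about $0.08$ at $x=1/6$, and would be missed even if
the 5PN flux were known.

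Write $E_{\rm S}=\nu^2e_{\rm S}$ and the total flux as $\nu^2(f_0+\nu f_1)$. We
include in $f_1$ the effect of the slow drift of the primary's mass and spin, which
are functions of $x$ once their initial values are fixed. The 1PA inspiral is
\begin{equation}
\dot x=-\nu\,\frac{f_0+\nu f_1}{e_0'+\nu(e_1'+e_{\rm S}')},\qquad
\dot\varphi=x^{3/2}.\label{eq:1PA}
\end{equation}
To transfer it to the EOB model, evaluate the \LMR{} force on circular orbits of the
new potential,
$-\Omega\hat{\mathcal F}^{\rm LMR}_\varphi=\nu\bar f_0+\nu^2\bar f_1+O(\nu^3)$, and
set
\begin{gather}
\hat{\mathcal F}_\varphi=\hat{\mathcal F}^{\rm LMR}_\varphi\,
e^{\lambda_0(x)+\nu\lambda_1(x)},\label{eq:RR}\\
\lambda_0=\ln\frac{f_0}{\bar f_0},\qquad
\lambda_1=\frac{f_1}{f_0}-\frac{\bar f_1}{\bar f_0}-\frac{e_{\rm S}'}{e_0'} .\nonumber
\end{gather}
These expressions are used on a band $x_a\le x\le x_b<1/6$ where the inputs are
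available, and are continued outside it as smooth bounded functions. Horizon terms
aside, both start at 5PN, so the 4.5PN content of the \LMR{} flux is preserved.
Matching EOB fluxes to perturbative ones is an established
idea~\cite{vdM,Nishimura}; what we add is the all-order $e_{\rm S}$.

Every input except $f_1$ comes from linear perturbation theory, where high-order
analytical series exist~\cite{KOW,Fujita}. The part of $f_1$ radiated to infinity is
known analytically through 4.5PN~\cite{Blanchet} and numerically over the 1PAT1
band, $6.25\le r\le30$~\cite{Warburton,Wardell}.

\paragraph{Speed.}
The new potential needs one-dimensional quadratures, done once for each $\nu$. The
post-adiabatic inspiral and the handover of Ref.~\cite{AW} use only the right-hand
sides of Eqs.~\eqref{eq:eom}, so they apply unchanged. Theorem~\ref{th:A} guarantees
that the LSO on which the handover is centered exists and is unique.

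\paragraph{Results.}
We assume that the inputs and the functions inherited from \LMR{} are smooth near
the circular orbits of the band, also in $\nu$ down to $\nu=0$, and that $\bar D$,
$f_0$, $\bar f_0$ and $H_{22}^{\rm LMR}$ do not vanish there.

\begin{theorem}\label{th:phase}
Fix $0<x_a<x_b<1/6$. Start the model at $x_a$ from post-circular initial data, with
the same phase as the solution of Eq.~\eqref{eq:1PA}. There is a constant $C$ such
that, for all small $\nu$ and until that solution reaches $x_b$, the $(2,2)$ phase
difference and the flat-noise unfaithfulness between the two waveforms obey
\begin{equation}
|\Delta\phi_{22}|\le C\nu,\qquad \bar{\mathcal F}\le C\nu^2 .
\end{equation}
\end{theorem}

The theorem holds for any smooth $f_0$, $f_1$ and $e_{\rm S}$. With the inputs of
1PAT1 and $e_{\rm S}=0$, it covers the fixed-band test of Ref.~\cite{AW}: the
$\nu^2$ decay continues to arbitrarily large $q$, with neither a floor nor a rise.

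With $e_{\rm S}$ from Eq.~\eqref{eq:ES}, the model also corrects the benchmark. At
leading PN order, including $E_{\rm S}$ changes the phase at the end of the band by
\begin{equation}
\Delta\phi_{22}=2x_b^{3/2}\Big[\tau+\tfrac56\tau^2\Big]_{x_a}^{x_b}
-\tfrac43\Big[x^{3/2}(5\tau-7)\Big]_{x_a}^{x_b},\label{eq:dphi}
\end{equation}
for waveforms aligned at $x_a$, with $\tau=\tau_{22}\simeq3\ln x+4.480$. For an
inspiral ending at $r=6.25$ this is $-2.0$~rad from $r=30$ and $-0.25$~rad from
$r=12$, independently of $\nu$. The largest dephasings against 1PAT1 in
Ref.~\cite{AW}, $1.3$--$1.7$~rad, occur for the runs that start at $r=30$. The
similar size suggests, but does not establish, that much of that difference is an
error of the benchmark.

\paragraph{Conclusions.}
We replaced two truncated ingredients of \LMR{} by exact ones: the 6.5PN 1SF
potential and the 4PN Schott energy. The new potential is regular at every mass
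ratio and every PN order. The Schott energy follows from test-mass amplitudes and
can be added to any nonspinning, quasicircular 1PA model based on energy balance.

Three limitations remain. First, $f_1$ is an input, and its published numerical
values omit the second-order horizon flux and a small memory-distortion
term~\cite{Wardell,Compare}. The fully analytical choice $\lambda_1=0$ keeps a 1PA
flux error. It need not be closer to 1PAT1 than \LMR{} is, since separate errors can
cancel. Second, Theorem~\ref{th:phase} is asymptotic in $\nu$ and concerns the
inspiral. Faithfulness through merger and at $q\lesssim20$, as well as run times,
must be measured with an implementation. Third, Eq.~\eqref{eq:ES} is derived within
the multiscale self-force expansion, with the same point-particle regularization as
the conservative first law.

\section{End Matter}

\paragraph{Comparing $A$ potential versions.}
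The \LMR{} potential is $P^1_6[A_{\rm 6PN}]$, with logarithms frozen, plus the
5.5PN and 6.5PN terms. Write the approximant as $(1-2u+\nu nu)/[1+\nu d(u)]$, where
$d$ has degree six and $d(0)=0$. Its $O(\nu)$ part is $nu-(1-2u)d(u)$. This vanishes
identically only if $n=d=0$, as one sees by setting $u=1/2$. The matching conditions
are therefore nonsingular at $\nu=0$. The $O(\nu)$ part has degree seven and matches
the series through $u^7$, so it is the Taylor polynomial. Table~I of
Ref.~\cite{Bini} then gives $c_\Omega$.

The derivative $e_0'+\nu e_1'$ vanishes at $x_{\rm LSO}=1/6+\nu c_\Omega/9$, and
$e_0''(1/6)=6\sqrt2$. Hence $e_1'(1/6)=-2\sqrt2\,c_\Omega/3$. From
$Q_\omega=\frac43x^{5/2}/\dot x$ we get
$\delta Q_\omega=-\frac43x^{5/2}\delta e_1'/f_0$. Inserting
$\delta c_\Omega=-0.02112$ and $f_0(1/6)\simeq9.4\times10^{-4}$~\cite{FT} gives
Eq.~\eqref{eq:dQ}.

\paragraph{Proof of Theorem~\ref{th:A}.}
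Equation~\eqref{eq:Phi} implies $|\Phi-1|\le\sqrt\nu\le1/2$, whatever $s$ is. From
Eq.~\eqref{eq:A},
\begin{equation}
\frac{d\beta}{dw}=1-6\int_0^u\Phi\,dv,\quad
|\chi-(1-2u)|\le2\sqrt\nu\,u .\label{eq:bounds}
\end{equation}
So $\beta$ is strictly concave in $w$. It has one maximum, at $u_*$, and one
positive zero, at $u_{\rm H}>u_*$, which is simple. Both satisfy the bounds in (ii).

Let $W=1/A$, so that $W'=2/\chi^2=2u/\beta^2>0$. Near $u_{\rm H}$ we have
$\chi\sim c\,(u_{\rm H}-u)$ with $c>0$, hence $A\sim c^2(u_{\rm H}-u)/2$. Since
$\Phi$ is bounded, $\chi'$ is locally Lipschitz. By $A'=-2A^2/\chi^2$, so is $A''$.
This proves (i).

A circular orbit with $\hat H_{\rm eff}=\mathcal E$ and $p_\varphi=j$ satisfies
$\mathcal E^2W=1+j^2u^2$ and $\mathcal E^2W'=2j^2u$. Therefore $\mathcal E/j=\beta$
and
\begin{equation}
\mathcal E^{-2}=Y\equiv W-u^2/\beta^2,\qquad j^{-2}=\beta^2W-u^2 .
\end{equation}
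Differentiating in $u$,
\begin{equation}
Y'=\frac{2u^2\beta'}{\beta^3},\quad (j^{-2})'=2\beta\beta'W,\quad
(u^2A)'=2uA^2Y .
\end{equation}
Thus $Y$ rises from $Y(0)=1$ until $u_*$ and then decreases strictly. It tends to
$-\infty$ at $u_{\rm H}$, where $u^2/\beta^2$ diverges faster than $W$. It has a
single zero $u_{\rm LR}\in(u_*,u_{\rm H})$, which is the only critical point of
$u^2A$ in $(0,u_{\rm H})$. Circular orbits exist precisely for $u<u_{\rm LR}$. On
them, the second derivative of $A(1+j^2u^2)$ at fixed $j$ equals $-(u^2A)'(j^2)'$,
which has the sign of $\beta'$. They are stable precisely for $u<u_*$, so
$u_{\rm LSO}=u_*$. This proves (ii).

The operator $\chi\mapsto\Phi$ in Eq.~\eqref{eq:map} annihilates only combinations
of $1$ and $u^{-1/2}$. Equation~\eqref{eq:A} is therefore the unique inverse of
Eq.~\eqref{eq:map} with $\chi(0)=A(0)=1$. Since $s=O(u)$, the saturation changes
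$\Phi$ only at $O(u^7)$, and $\Phi$ agrees with $\Phi[A_{\rm 6PN}]$ through $u^5$.
Each integral in Eq.~\eqref{eq:A} adds one power of $u$, which proves (iii).

On $[0,u_0]$ with $u_0<1/3$, $s$ is bounded and $\Phi=1+\nu s_1+O(\nu^2)$ is smooth
in $\nu$. The function $\chi_1=a+(1-2u)a'/4$ vanishes at $u=0$ and obeys
$-\chi_1'/2-u\chi_1''/3=s_1$. Hence $\chi=1-2u+\nu\chi_1+O(\nu^2)$. The $O(\nu)$
part of $W'$ is then
\begin{equation}
-\frac{4\chi_1}{(1-2u)^3}=-\left[\frac{a}{(1-2u)^2}\right]',
\end{equation}
so that of $A$ is $a$. The uniform limit follows from Eq.~\eqref{eq:bounds}. This
proves (iv). \hfill$\square$

\paragraph{First law with radiation.}
We use the multiscale expansion of Ref.~\cite{MP}. Its time slices reach future null
infinity at retarded time $t$ and the future horizon at advanced time $t$, and we
take the expansion to be regular at both ends. The metric depends on time only
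through $\phi-\varphi$, with $\phi$ the azimuthal coordinate, and through slowly
varying parameters. On a given slice, the vector $k=\partial_t+\Omega\partial_\phi$
therefore satisfies $\mathcal L_kg=O(\nu^2)$.

Let $\delta$ be $m_2\partial_{m_2}$ or $\partial_\Omega$, at fixed $\varphi$, fixed
primary mass and zero primary spin, so that $\delta g=O(\nu)$. Let $\mathcal B$ be
the surface integral of $\delta\mathbf Q_k-k\cdot\mathbf\Theta$, where $\mathbf Q_k$
is the Noether charge, $\mathbf\Theta$ the symplectic potential, and $k$ is not
varied. The Iyer-Wald identity~\cite{IW} equates
$\mathcal B_\infty-\mathcal B_{\rm H}$ to a particle term plus the symplectic
product of $\delta$ with $\mathcal L_k$.

The field part of that product is $O(\nu^3)$. So is its mechanical part,
$\delta\varphi\,\dot P_\varphi+\delta r\,\dot P_r-\delta P_r\,\dot r$, because
$\delta\varphi=0$, $\dot r=O(\nu)$ and the unscaled momentum $P_r$ is $O(\nu^2)$ and
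slowly varying. The particle term is $z\,\delta m_2$, with $z$ the regularized
redshift~\cite{LBW,GLT}. It has its conservative value through $O(\nu^2)$, since the
time-odd field does not contribute to the 1SF redshift of a circular
orbit~\cite{Akcay}. Thus
\begin{equation}
\mathcal B_\infty-\mathcal B_{\rm H}=z\,\delta m_2+O(\nu^3).\label{eq:IW}
\end{equation}

At null infinity, in terms of the Bondi charges and the shear $C_{AB}$~\cite{WZ},
\begin{equation}
\mathcal B_\infty=\delta M_{\rm B}-\Omega\,\delta J_{\rm B}
+\frac1{32\pi}\oint\dot C^{AB}\delta C_{AB}.
\end{equation}
The $m=0$ modes vary slowly and contribute $O(\nu^3)$ to the integral. For the
others, $\dot h_{\ell m}=-im\Omega h_{\ell m}$ and
$\delta h_{\ell m}=(\delta\ln|h_{\ell m}|+i\delta\theta_{\ell m})h_{\ell m}$ at
leading order. The last term is then
\begin{equation}
\frac1{8\pi}\sum_{\ell,m>0}{\rm Re}\big(\dot h^*_{\ell m}\delta h_{\ell m}\big)
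=-\sum_{\ell,m>0}\frac{\mathcal F^\infty_{\ell m}}{m\Omega}\,
\delta\theta^\infty_{\ell m}.\label{eq:modes}
\end{equation}

At the horizon, parametrize the generators so that the surface gravity $\kappa$ is
uniform. Let $\gamma_{AB}$ and $\mathcal A$ be the metric and area of the cut. The
expansion of the generators is $O(\nu^2)$, and the symplectic potential of a null
surface~\cite{HF} gives, up to $O(\nu^3)$,
\begin{equation}
\mathcal B_{\rm H}=\frac{\kappa\,\delta\mathcal A-\delta\dot{\mathcal A}}{8\pi}
-\frac1{32\pi}\oint\gamma^{AC}\gamma^{BD}\dot\gamma_{CD}\,\delta\gamma_{AB}.
\end{equation}
We define the primary's mass by
$16\pi m_1^2=\mathcal A-\dot{\mathcal A}/\kappa$, the dynamical area of
Ref.~\cite{HWZ}. The first term then vanishes at fixed $m_1$, to this order. The
second becomes minus the horizon flux when $\delta$ is replaced by $\partial_t$, so
it is evaluated as in Eq.~\eqref{eq:modes}. Any other definition of $m_1$ moves a
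total derivative between $\dot E_{\rm S}$ and the second-order horizon flux.

The leading-order phases do not depend on $m_2$, so
$\delta\theta^c_{\ell m}=m\tau^c_{\ell m}\delta\Omega$. With $E_{\rm S}$ denoting the
sum in Eq.~\eqref{eq:ES}, Eq.~\eqref{eq:IW} becomes
\begin{equation}
\delta M_{\rm B}-\Omega\,\delta J_{\rm B}
=z\,\delta m_2+\frac{E_{\rm S}}{\Omega}\,\delta\Omega .\label{eq:law}
\end{equation}
Let $\mathcal G=M_{\rm B}-\Omega J_{\rm B}$ and $z=z_0+(m_2/m_1)z_1$. Varying $m_2$
gives $\partial_{m_2}\mathcal G=z$, so that
$\mathcal G=m_1+m_2z_0+m_2^2z_1/(2m_1)$. Varying $\Omega$ gives
\begin{equation}
J_{\rm B}=-\partial_\Omega\mathcal G+\frac{E_{\rm S}}\Omega,\quad
M_{\rm B}=\mathcal G-\Omega\,\partial_\Omega\mathcal G+E_{\rm S}.
\end{equation}
The terms in $\mathcal G$ are the conservative first-law
quantities~\cite{LBW,TNP}. This establishes Eq.~\eqref{eq:ES}.

The two balance laws provide a check at all PN orders. A mode has frequency
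$\omega=m\Omega-\dot\theta$ and carries an angular-momentum flux
$m\mathcal F/\omega$. The binding energy and the orbital angular momentum must
therefore obey
\begin{equation}
\dot E-\Omega\dot J=-\sum\mathcal F\left(1-\frac{m\Omega}{\omega}\right)
=\frac{\dot\Omega}{\Omega}\sum\tau\mathcal F ,
\end{equation}
apart from the terms due to the primary's drift. This is Eq.~\eqref{eq:law} along
the inspiral. The conservative quantities alone would give zero.

\paragraph{Details on the PN Schott energy.}
Up to constants, the phase of the factorized test-mass mode~\cite{DIN,FI} is
\begin{equation}
\theta_{\ell m}=m\Omega\left[2\ln(2m\Omega b_0)-2\psi(\ell+1)+d_{\ell m}\right]
+O(\Omega^2).
\end{equation}
Here $\psi$ is the digamma function and $d_{\ell m}m\Omega$ is the leading residual
phase. Hence
\begin{equation}
\tau_{\ell m}=2\ln(2m\Omega b_0)+2-2\psi(\ell+1)+d_{\ell m}+O(\Omega).
\end{equation}
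With $d_{22}=7/6$ this is Eq.~\eqref{eq:tau22}. Summing the products of the last two
columns of Table~\ref{tab:modes} gives Eq.~\eqref{eq:DE}. All other modes, including
the horizon ones, enter at higher order.

\begin{table}[t]
\caption{\label{tab:modes} Residual phases~\cite{DIN,FI}, test-mass
fluxes~\cite{TS} and the resulting relative delays.}
\begin{ruledtabular}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{cccc}
$\ell m$ & $d_{\ell m}$ & $\mathcal F^\infty_{\ell m}/(\frac{32}5\nu^2x^5)$
& $\tau_{\ell m}-\tau_{22}$\\ \hline
21 & $\frac23$ & $\frac1{36}x-\frac{17}{504}x^2$ & $-\frac12-2\ln2$\\
33 & $\frac{13}{30}$ & $\frac{1215}{896}x-\frac{1215}{112}x^2$ & $-\frac75+2\ln\frac32$\\
32 & $\frac13$ & $\frac5{63}x^2$ & $-\frac32$\\
31 & $\frac{13}{30}$ & $\frac1{8064}x-\frac1{1512}x^2$ & $-\frac75-2\ln2$\\
44 & $\frac7{30}$ & $\frac{1280}{567}x^2$ & $-\frac{21}{10}+2\ln2$\\
42 & $\frac7{30}$ & $\frac5{3969}x^2$ & $-\frac{21}{10}$
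\end{tabular}
\end{ruledtabular}
\end{table}

For Eq.~\eqref{eq:dphi}, take $E_{\rm S}=\tau\mathcal F$ with $\mathcal F\propto x^5$
and $d\tau=3\,d\ln x$. The time spent in a frequency interval changes by
$-dE_{\rm S}/\mathcal F=-(3+5\tau)\,d\ln x$. The phase at equal times then changes
by $\int2(x_b^{3/2}-x^{3/2})(3+5\tau)\,d\ln x$, which integrates to
Eq.~\eqref{eq:dphi}.

\paragraph{Proof of Theorem~\ref{th:phase}.}
With $p=p_{r_*}$ and $j=p_\varphi$, Eqs.~\eqref{eq:eom} read
\begin{equation}
\dot r=pU,\quad \dot p=V,\quad \frac{dj}{dt}=-\nu Z,\quad \dot\varphi=\Omega ,
\end{equation}
where $U>0$, $V$, $Z$ and $\Omega$ are smooth in $(r,p^2,j,\nu)$. On the circular
branch $r=r_c(j)$, $p=0$, we have $V=0$. The coefficient $K=-\partial_rV$ has a
positive lower bound there, because $x_b<1/6$. Define on that branch, with primes
now denoting $d/dj$,
\begin{equation}
P=-\frac{r_c'Z}{U},\qquad R=\frac{P'Z+P^2\,\partial V/\partial(p^2)}{K}.
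\end{equation}
Set $\xi=r-r_c-\nu^2R$, $\eta=p-\nu P$ and $N^2=K\xi^2+U\eta^2$, with $K$ and $U$
evaluated on the branch. Post-circular data mean $N(0)=O(\nu^2)$. Taylor expansion
gives
\begin{equation}
\dot\xi=U\eta+\mathcal R_1,\qquad \dot\eta=-K\xi+\mathcal R_2 ,
\end{equation}
with $\mathcal R_i=O(\nu N+N^2+\nu^3)$. The leading terms cancel in $dN^2/dt$, and
$\dot K,\dot U=O(\nu)$. Hence $\dot N\le C_1(\nu N+N^2+\nu^3)$. As long as
$N\le\nu$, Gr\"onwall's inequality yields
\begin{equation}
N(t)\le\left[N(0)+\nu^2/2\right]e^{2C_1\nu t}.
\end{equation}
The band is crossed in a time $O(1/\nu)$. For small $\nu$ the condition $N\le\nu$
therefore persists, and $N=O(\nu^2)$ throughout.

It follows that $r-r_c$ and $p^2$ are $O(\nu^2)$, so $\Omega$ and $Z$ equal their
circular values up to $O(\nu^2)$. Let $X(j)^{3/2}$ be the circular frequency. Using
$dE_{\rm cons}=\nu X^{3/2}dj$, Theorem~\ref{th:A}(iv) and Eq.~\eqref{eq:RR}, and
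returning to primes for frequency derivatives,
\begin{equation}
(e_0'+\nu e_1')\dot X=-\nu f_0-\nu^2\Big(f_1-f_0\frac{e_{\rm S}'}{e_0'}\Big)+O(\nu^3).
\end{equation}
This is Eq.~\eqref{eq:1PA} up to $O(\nu^3)$. The right-hand side of that equation
for $\dot x$ has Lipschitz constant $O(\nu)$, so a second use of Gr\"onwall's
inequality gives $X-x=O(\nu^2)$. Integrating the frequency over a time $O(1/\nu)$
gives $\Delta\varphi=O(\nu)$.

Both waveforms have the form~\eqref{eq:h} with the same $H_{22}$, so their ratio is
$1+O(\nu)$ at every time. This bounds the phase difference. Finally,
$\bar{\mathcal F}\le\|\Delta h_{22}\|^2/\|h_{22}\|^2=O(\nu^2)$ in the flat-noise
norm on the common time window. \hfill$\square$

\end{document}
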